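\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ft}{\operatorname{ft}}
\newcommand{\last}{\operatorname{last}}
\renewcommand{\setminus}{\smallsetminus}
\def\F{\mathbb{F}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\calL{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}
\newtheorem{Not}[theo]{Notation}
\theoremstyle{remark}
\newtheorem{Rem}[theo]{Remark}

\title{Word maps on the general linear group of an infinite-dimensional vector space}
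\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $V$ be an infinite-dimensional vector space over a division ring, and let $w$ be an element of a free group. We prove that the word map defined by $w$ on $\GL(V)$ is surjective if and only if $w$ is not a proper power. In particular, every automorphism of $V$ is a commutator, which solves Problem 16.94 of the Kourovka Notebook.

For the words that are proper powers, we use Kaplansky invariants to determine their values among the locally finite automorphisms of a countable-dimensional vector space over a field.
\end{abstract}

\section{Introduction}

\subsection{The problem}

In this article, $D$ is a division ring and vector spaces are left vector spaces over $D$. We write $\GL(V)$ for the automorphism group of a vector space $V$, and $\N$ for the set of non-negative integers. Finite sets are considered countable.

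Let $\Phi$ be the free group on $x_1,\dots,x_n$. Its elements are called \textbf{words}. The \textbf{values} of a word $w$ in a group $G$ are the elements $w(a_1,\dots,a_n)$ with $a_1,\dots,a_n \in G$, and $w$ is \textbf{surjective} on $G$ when every element of $G$ is such a value. We call $w$ a \textbf{proper power} when $w=v^m$ for some $v \in \Phi$ and some $m \geq 2$; this includes the trivial word.

For infinite symmetric groups, the surjective words are known. Ore \cite{Ore} proved that every permutation of an infinite set is a commutator. Silberger \cite{Silberger} treated the words $x_1^rx_2^s$ with $rs \neq 0$, and asked about the general case. Here is the answer:

\begin{theo}[Mycielski \cite{Mycielski}, Lyndon \cite{Lyndon}; see \cite{DM}]\label{symTheo}
A word that is not a proper power is surjective on the symmetric group of every infinite set.
\end{theo}

The survey \cite{BGK} asks for further infinite groups, simple or nearly so, in which words have large images. A natural candidate is $\GL(V)$ with $V$ infinite-dimensional. For this group, the closest earlier results are the following ones:
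\begin{itemize}
\item Tolstykh \cite{Tolstykh} proved that $\GL(V)$ has finite width with respect to every generating set, and that each of its elements is a product of at most $28$ conjugates of a fixed involution. See Schneider \cite{Schneider} for a recent refinement.
\item Over a field, de Seguins Pazzis \cite{dSPinvol} proved that every element of $\GL(V)$ is a product of four involutions. He also noted that, in uncountable dimension, every automorphism would be a commutator if one could write it as a product of two direct sums of bilateral shifts, a question that he left open.
\item Over a field and in countable dimension, the same author \cite{dSPtwo} characterized the products of two involutions, and the products of two unipotent automorphisms of index $2$, among the locally finite automorphisms.
\end{itemize}
The linear counterpart of Ore's theorem is an open problem from the Kourovka Notebook:

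\begin{prob}[{\cite[Problem 16.94]{Kourovka}}]\label{Kprob}
Let $V$ be an infinite-dimensional vector space over a division ring. Is every element of $\GL(V)$ a commutator?
\end{prob}

Our aim is to solve this problem, and more generally to find all the words that are surjective on $\GL(V)$.

\subsection{Main results}

\begin{theo}\label{mainTheo}
Let $V$ be an infinite-dimensional vector space over a division ring. A word is surjective on $\GL(V)$ if and only if it is not a proper power.
\end{theo}

No assumption is made on the dimension of $V$, on the division ring, or on the automorphism to be represented. Taking $w=x_1x_2x_1^{-1}x_2^{-1}$ solves Problem \ref{Kprob}:

\begin{cor}
Every automorphism of an infinite-dimensional vector space $V$ over a division ring is a commutator in $\GL(V)$.
\end{cor}

Every non-trivial word can be written $v^m$, where $m \geq 1$ and $v$ is not a proper power. Hence we also obtain the image and the exact width of every non-trivial word:

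\begin{cor}\label{widthCor}
Let $V$ be an infinite-dimensional vector space over a division ring.
\begin{enumerate}[(a)]
\item If $v$ is not a proper power and $m \geq 1$, then the values of $v^m$ in $\GL(V)$ are exactly the $m$-th powers.
\item Given non-trivial words $w_1$ and $w_2$, every element of $\GL(V)$ is the product of a value of $w_1$ and a value of $w_2$.
\end{enumerate}
\end{cor}

In Theorem \ref{powerTheo}, we will make point (a) explicit for locally finite automorphisms in countable dimension over a field.

We will derive Theorem \ref{mainTheo} from a stronger statement, in which the solution is prescribed on an invariant subspace:

\begin{theo}\label{extTheo}
Let $w$ be a word that is not a proper power. Let $u \in \GL(V)$, and let $B$ be a subspace with infinite codimension in $V$ such that $u(B)=B$. Let $b_1,\dots,b_n \in \GL(B)$ satisfy $w(b_1,\dots,b_n)=u_{|B}$. Then $b_1,\dots,b_n$ extend to automorphisms $a_1,\dots,a_n$ of $V$ such that $w(a_1,\dots,a_n)=u$.
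\end{theo}

The assumption on the codimension cannot be removed. Indeed, over a field, a commutator of automorphisms that preserve a hyperplane $B$ acts trivially on $V/B$.

\subsection{Strategy}

Part of our proof resembles the method of \cite{dSPtwo}. There, one does not decompose a given automorphism $u$ directly. One builds a block operator that has the required decomposition by construction, and one uses the structure theory of modules over a polynomial ring to recognize that this model is similar to $u$.

Here, the models are block operators indexed by the one-relator group of $w$. They handle most locally finite automorphisms. For the other automorphisms there is in general no complete system of invariants to rely on. We then build the model in stages, together with its isomorphism to $u$, much as one builds an isomorphism in the Mackey--Kaplansky proof of Ulm's theorem \cite{Kaplansky}. The main difficulty is to prevent the intermediate models from collapsing, and this is done in Proposition \ref{cancelProp}.

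Several other ingredients have precedents. One-relator groups already occur in the proof of Theorem \ref{symTheo}. Our use of the Cohen--Lyndon theorem is close to its use for wreath-like products \cite{CIOS}. Well-ordered chains of submodules are the stratifications of \cite{dSPinvol}, and Lemma \ref{coordLemma} is a form of Lewin's Schreier technique \cite{Lewin}.

\vskip 3mm
Section \ref{reviewSection} gathers basic facts on modules and free groups, and Section \ref{blockSection} deals with block operators. In Section \ref{fpSection}, we study finitely presented modules over the group ring of $\Phi$, and in Section \ref{chainSection} we use them for the construction in stages. The above results are proved in Section \ref{proofSection}. The last section is devoted to proper powers.

\section{A review of basic results on modules and free groups}\label{reviewSection}

\subsection{The extension property}

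Until the end of Section \ref{extproofSection}, we fix a word $w$ that is not a proper power. Adding a dummy variable if necessary, we assume that $n \geq 2$. The statement of Theorem \ref{extTheo} is unaffected by applying an automorphism of $\Phi$ to $w$, so we also assume that $w$ is cyclically reduced. We denote its length by $\ell$.

Let $A:=D[\Phi]$ be the group ring of $\Phi$, and let $R:=D[t,t^{-1}]$, where $t$ is a central indeterminate. We view $R$ as a subring of $A$ by identifying $t$ with $w$. All modules are left modules, and their dimension is always taken over $D$. An $R$-module is a vector space with one automorphism, and an $A$-module is a vector space with $n$ automorphisms. Classically, $R$ is a principal ideal domain on both sides. Hence it is Noetherian, and every submodule of a projective $R$-module is free.

\begin{Def}
A \textbf{solution} on an $R$-module $V$ is an $A$-module structure on $V$ that extends its $R$-module structure. An $R$-module $Q$ has the \textbf{extension property} when, for every $R$-module $V$ and every submodule $B$ such that $V/B \simeq Q$, every solution on $B$ extends to a solution on $V$.
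\end{Def}

Thus, Theorem \ref{extTheo} states that every infinite-dimensional $R$-module has the extension property.

\begin{Rem}\label{chainRem}
Let $(Q_\alpha)_{\alpha \leq \lambda}$ be a well-ordered increasing chain of submodules of $Q$, with $Q_0=\{0\}$, $Q_\lambda=Q$ and $Q_\alpha=\bigcup_{\beta<\alpha} Q_\beta$ for limit ordinals $\alpha$. If every $Q_{\alpha+1}/Q_\alpha$ has the extension property, then so does $Q$. To see this, lift the chain to $V$ and extend the solution by transfinite induction, taking unions at limit ordinals.
\end{Rem}

\subsection{Two classes of modules}

Let $x$ be a vector of an $R$-module. If the vectors $t^ix$ ($i \in \N$) are linearly dependent, let $k$ be the least integer such that $t^kx$ lies in the span of $x,\dots,t^{k-1}x$. Then $t$ acts injectively, and hence bijectively, on that span. Therefore $(x,\dots,t^{k-1}x)$ is a basis of $Rx$.

\begin{Def}
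An $R$-module is \textbf{locally finite} when all its cyclic submodules are finite-dimensional. It is \textbf{wide} when it is locally finite and includes an infinite direct sum of non-zero submodules. It has \textbf{long chains} when no integer bounds the dimensions of its cyclic submodules.
\end{Def}

\begin{lemma}\label{dichotomyLemma}
Every infinite-dimensional $R$-module is wide or has long chains.
\end{lemma}

\begin{proof}
Let $Q$ be an infinite-dimensional module whose cyclic submodules all have dimension at most $k$, where $k \in \N$. Then $Q$ is locally finite, and it has a finite-dimensional simple submodule $S$. Choose a linear form $\varphi$ on $Q$ that does not vanish everywhere on $S$, and set
$$Q':=\{x \in Q : \varphi(Rx)=\{0\}\}=\{x \in Q : \varphi(x)=\cdots=\varphi(t^{k-1}x)=0\}.$$
This is a submodule with finite codimension. It does not include $S$, so $S \cap Q'=\{0\}$. Applying the same argument to $Q'$, and so on, we obtain an infinite direct sum of simple submodules.
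\end{proof}

\begin{lemma}\label{genericLemma}
Let $Q$ be an $R$-module with long chains, $T_0$ be a finite-dimensional subspace of $Q$, and $d \in \N$. Then there exists $z \in Q$ such that the vectors $t^kz$ ($|k| \leq d$) are linearly independent modulo $T_0$.
\end{lemma}

\begin{proof}
Set $s:=\dim T_0$, and choose $x \in Q$ such that the vectors $t^ix$, for $0 \leq i<(s+1)(2d+1)$, are linearly independent. Cut this list into $s+1$ blocks of $2d+1$ consecutive vectors. The spans of the blocks are in direct sum, so one of them meets $T_0$ trivially. We take $z$ as the middle vector of that block.
\end{proof}

\subsection{Lines in the Cayley tree}

The \textbf{letters} are the elements $x_i^{\pm 1}$. For $g \in \Phi$, we denote by $|g|$ the length of its reduced expression and, if $g \neq 1$, by $\last(g)$ the last letter of that expression. The Cayley tree has vertex set $\Phi$, and $g$ is adjacent to $gy$ for each letter $y$. The group $\Phi$ acts on it isometrically by left multiplication. We write $[g,h]$ for the set of vertices of the geodesic from $g$ to $h$. In particular, $[1,g]$ is the set of prefixes of $g$.

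Since $w$ is cyclically reduced,
$$\Lambda:=\bigcup_{k \in \Z} w^k\,[1,w]$$
is a bi-infinite geodesic, on which $w$ acts as a translation of length $\ell$. The sets $\gamma\Lambda$, with $\gamma \in \Phi$, will be called \textbf{lines}. A vertex $g$ lies on finitely many lines, since $g \in \gamma \Lambda$ means that $\gamma \in g\,[1,w]^{-1}\langle w\rangle$.

\begin{lemma}\label{overlapLemma}
If $\gamma\langle w\rangle \neq \gamma'\langle w\rangle$, then $\gamma\Lambda \cap \gamma'\Lambda$ includes no segment of length $\ell$.
\end{lemma}

\begin{proof}
We may take $\gamma'=1$. A segment of length $\ell$ in $\Lambda$ has the form $[g,wg]$. If it also lies in $\gamma\Lambda$, then $\gamma w^{\varepsilon}\gamma^{-1}g=wg$ for some $\varepsilon=\pm 1$, and so $\gamma w^\varepsilon\gamma^{-1}=w$. A non-trivial element of a free group is not conjugate to its inverse, so $\varepsilon=1$. As $w$ is not a proper power, its centralizer is $\langle w\rangle$. Hence $\gamma \in \langle w\rangle$.
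\end{proof}

Thus, lines correspond bijectively to the cosets $\gamma\langle w\rangle$. We denote by $\calL$ the set of all lines other than $\Lambda$. The \textbf{height} of $L \in \calL$ is $\hgt(L):=\dist(L,\Lambda)$. Its \textbf{foot} $\ft(L)$ is the set of vertices of $L$ at distance $\hgt(L)$ from $\Lambda$. The foot is either $L \cap \Lambda$ or a single vertex, so its diameter is less than $\ell$. For $g \in L$, the geodesic from $g$ to $\Lambda$ stays in $L$ until it reaches $\ft(L)$, and
\begin{equation}\label{distEq}
\dist(g,\Lambda)=\dist(g,\ft(L))+\hgt(L).
\end{equation}

We have $\ft(wL)=w\ft(L)$, and no non-trivial element of $\Phi$ stabilizes a non-empty finite set of vertices. Therefore $\langle w\rangle$ acts freely on $\calL$. Moreover, the elements $\gamma$ such that $\gamma\Lambda=L$ are vertices of $L$, spaced $\ell$ apart. Making one choice in each orbit of $\langle w\rangle$, we obtain a family $(\gamma_L)_{L \in \calL}$ such that
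$$\gamma_L\Lambda=L, \quad \dist(\gamma_L,\ft(L)) \leq \ell \quad \text{and} \quad \gamma_{wL}=w\gamma_L.$$
Note that $A$ is a free right $R$-module, with a basis consisting of $1$ and of the elements $\gamma_L$.

\begin{Not}
We set $\Lambda^\circ:=\{g \in \Lambda : |g|>3\ell\}$, and $L^\circ:=\gamma_L\Lambda^\circ$ for $L \in \calL$.
\end{Not}

\begin{lemma}\label{farLemma}
Let $L \in \calL$ and $g \in L^\circ$. Then:
\begin{enumerate}[(a)]
\item $g \notin \Lambda \cup [1,\gamma_L]$.
\item If $L' \in \calL \setminus \{L\}$ and $g \in L' \cup [1,\gamma_{L'}]$, then $\hgt(L')>\hgt(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every vertex of $\ft(L)$ is within distance $2\ell$ of $\gamma_L$, whereas $\dist(g,\gamma_L)>3\ell$. By \eqref{distEq},
$$\dist(g,\Lambda)>\hgt(L)+\ell.$$
On the other hand, for any $L' \in \calL$, each vertex of $[1,\gamma_{L'}]$ is at distance at most $\dist(\gamma_{L'},\Lambda) \leq \hgt(L')+\ell$ from $\Lambda$. This proves (a), and also (b) when $g \in [1,\gamma_{L'}]$.

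Assume finally that $g \in L'$ and $\hgt(L') \leq \hgt(L)$. Then the first $\ell$ edges of the geodesic from $g$ to $\Lambda$ lie both in $L$ and in $L'$. By Lemma \ref{overlapLemma}, this forces $L'=L$.
\end{proof}

\subsection{The Cohen--Lyndon theorem}

We will need the following classical result, stated here for a word that is not a proper power.

\begin{theo}[Cohen--Lyndon \cite{CL}; see also \cite{ADL}]\label{CLTheo}
Let $H$ be the normal closure of $w$ in $\Phi$. There is a set $\Sigma$ of representatives of the cosets of $H$ in $\Phi$ such that the elements $\sigma^{-1}w\sigma$, for $\sigma \in \Sigma$, form a free basis of the group $H$.
\end{theo}

Since $n \geq 2$, the abelianization of $\Phi/H$ is infinite. Hence $\Sigma$ is countably infinite.

\section{Block operators}\label{blockSection}

Theorem \ref{CLTheo} allows us to prescribe all the blocks of $w$ independently in an induced representation.

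\begin{lemma}\label{blockLemma}
Let $Q$ be the direct sum of a countably infinite family of $R$-modules that all have the same dimension. Then $Q$ has the extension property.
\end{lemma}

\begin{proof}
We index the summands by $\Sigma$, writing $Q=\bigoplus_{\sigma \in \Sigma} Q_\sigma$, and we take a vector space $W$ with the same dimension as each $Q_\sigma$. Let $V$ be an $R$-module with a submodule $B$ such that $V/B=Q$, and let a solution on $B$ be given. Choose linear maps $j_\sigma : W \to V$ that induce isomorphisms from $W$ to $Q_\sigma$. Then $V=B \oplus \bigoplus_\sigma j_\sigma(W)$ as a vector space. There are automorphisms $a_\sigma \in \GL(W)$ and linear maps $c_\sigma : W \to B$ such that
\begin{equation}\label{blockEq}
\forall \xi \in W, \quad t\,j_\sigma(\xi)=c_\sigma(\xi)+j_\sigma(a_\sigma(\xi)).
\end{equation}

Set $h_\sigma:=\sigma^{-1}w\sigma$. As these elements form a free basis of $H$, we can define a linear action of $H$ on $Y:=B \oplus W$ by letting $h_\sigma$ act through the block-triangular automorphism
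$$(b,\xi) \longmapsto \bigl(h_\sigma b+\sigma^{-1}c_\sigma(\xi),\, a_\sigma(\xi)\bigr).$$
The subspace $B$ is invariant, and $H$ acts on it by the restriction of the given action of $\Phi$.

Consider the induced module $A \otimes_{D[H]} Y=\bigoplus_\sigma \sigma \otimes Y$. It includes the submodule $A \otimes_{D[H]} B=\bigoplus_\sigma \sigma \otimes B$, which is mapped onto $B$ by the $A$-linear map $\mu : \gamma \otimes b \mapsto \gamma b$. The quotient $Z:=(A \otimes_{D[H]} Y)/\Ker \mu$ is thus an $A$-module that includes $B$ as a submodule, and
$$Z=B \oplus \bigoplus_{\sigma \in \Sigma} \sigma \otimes W$$
as a vector space. Since $w\sigma=\sigma h_\sigma$, we have, in $Z$,
$$\forall \xi \in W, \quad w\,(\sigma \otimes \xi)=c_\sigma(\xi)+\sigma \otimes a_\sigma(\xi).$$
Comparing with \eqref{blockEq}, we see that the linear bijection $Z \to V$ given by $b \mapsto b$ and $\sigma \otimes \xi \mapsto j_\sigma(\xi)$ is $R$-linear. It carries the $A$-module structure of $Z$ to the required solution on $V$.
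\end{proof}

\begin{prop}\label{wideProp}
Every wide $R$-module with countable dimension has the extension property.
\end{prop}

\begin{proof}
Let $Q$ be such a module, and $(e_k)_{k \in \N}$ be a basis of it. We construct submodules $\{0\}=Q_0 \subset Q_1 \subset \cdots$ such that, for all $k \in \N$, the module $Q/Q_k$ is wide, $e_k \in Q_{k+1}$, and $Q_{k+1}/Q_k$ is an infinite direct sum of non-zero submodules.

Assume that $Q_k$ is constructed. Take a direct sum $\bigoplus_{i \in \N} S_i$ of non-zero submodules of $Q/Q_k$, and let $C$ be the submodule generated by the class of $e_k$. As $C$ is finite-dimensional, we can discard finitely many of the $S_i$ and assume that $C \cap \bigoplus_i S_i=\{0\}$. Define $Q_{k+1}$ by
$$Q_{k+1}/Q_k=C \oplus \bigoplus_{i \text{ even}} S_i.$$
Then $Q/Q_{k+1}$ is locally finite and includes a copy of $\bigoplus_{i \text{ odd}} S_i$, so it is wide.

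By grouping its summands into infinitely many infinite packets, we write each $Q_{k+1}/Q_k$ as the direct sum of a countably infinite family of modules with dimension $\aleph_0$. We conclude by Lemma \ref{blockLemma} and Remark \ref{chainRem}.
\end{proof}

\section{Finitely presented modules over the group ring}\label{fpSection}

\subsection{Decomposition along the Cayley tree}

Given a decomposition $M=\bigoplus_{g \in \Phi} M_g$ of a vector space and a subset $P \subset \Phi$, we write $M_P:=\bigoplus_{g \in P} M_g$.

\begin{lemma}\label{coordLemma}
Let $M$ be a finitely presented $A$-module, and $S$ be a finite subset of $M$. There is a decomposition $M=\bigoplus_{g \in \Phi} M_g$ into finite-dimensional subspaces such that $S \subset M_1$ and, for all $\gamma,g \in \Phi$:
\begin{enumerate}[(i)]
\item $\gamma M_g=M_{\gamma g}$ if $g \notin [1,\gamma^{-1}]$;
\item $\gamma M_g \subset M_{[1,\gamma]}$ if $g \in [1,\gamma^{-1}]$.
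\end{enumerate}
\end{lemma}

\begin{proof}
Take a finite presentation of $M$ with generators $m_1,\dots,m_s$. Choose an integer $r \geq 0$ such that the relations only involve elements of $\Phi$ of length at most $r$, and such that the span $E$ of the vectors $gm_i$, for $|g| \leq r$ and $1 \leq i \leq s$, includes $S$. For each letter $y$, set $E_y:=E \cap y^{-1}E$ and choose a subspace $C_y$ such that $E=E_y \oplus C_y$. Note that $y$ maps $E_y$ bijectively onto $E_{y^{-1}}$.

Consider the external direct sum
$$\widehat{M}:=E \oplus \bigoplus_{g \neq 1} g \otimes C_{\last(g)},$$
where $g \otimes C$ stands for a copy of $C$. We let each letter $y$ act linearly on $\widehat{M}$ as follows:
\begin{itemize}
\item on $E_y$, it acts as in $M$;
\item it maps $c \in C_y$ to $y \otimes c$;
\item it maps $y^{-1} \otimes c$ to $c$, for $c \in C_{y^{-1}}$;
\item it maps $g \otimes c$ to $yg \otimes c$ if $g \neq y^{-1}$ (in that case $\last(yg)=\last(g)$).
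\end{itemize}
The operators attached to $y$ and $y^{-1}$ are inverse to one another, so $\widehat{M}$ is an $A$-module. It is generated by $E$. The map $\pi : \widehat{M} \to M$ that is the identity on $E$ and takes $g \otimes c$ to $gc$ is $A$-linear.

By induction on $|g|$, the vector $gm_i$ is the same in $\widehat{M}$ and in $M$ whenever $|g| \leq r$. Hence the $m_i$ generate $\widehat{M}$ and satisfy the defining relations of $M$ there. This yields a surjective $A$-linear map $M \to \widehat{M}$ which is a section of $\pi$. Therefore $\pi$ is bijective, and we obtain a decomposition of $M$ with $M_1:=E$ and $M_g:=gC_{\last(g)}$ for $g \neq 1$.

If $g$ is not a prefix of $\gamma^{-1}$, then $g$ and $\gamma g$ are non-trivial and have the same last letter. This gives (i). Next, $yE \subset E+yC_y$ for each letter $y$, and by induction on $|h|$ it follows that $hE \subset M_{[1,h]}$ for all $h \in \Phi$. If $g \in [1,\gamma^{-1}]$, then $\gamma g \in [1,\gamma]$, and so $\gamma M_g \subset \gamma gE \subset M_{[1,\gamma]}$. This gives (ii).
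\end{proof}

In the rest of this section, we fix such a module $M$ and such a decomposition. By (i) and (ii), for all $\gamma \in \Phi$ and $P \subset \Phi$,
\begin{equation}\label{supportEq}
\gamma M_P \subset M_{\gamma P \cup [1,\gamma]}.
\end{equation}

\begin{lemma}\label{axisLemma}
The subspace $M_\Lambda$ is a finitely generated $R$-submodule of $M$, and the $R$-module $M/M_\Lambda$ is free.
\end{lemma}

\begin{proof}
By \eqref{supportEq}, $M_\Lambda$ is stable under $w$ and $w^{-1}$. Every vertex of $\Lambda$ other than $1$ can be written $w^kg$ with $g \neq 1$ and either $k \geq 0$ and $g \in [1,w]$, or $k \leq 0$ and $g \in [1,w^{-1}]$. In both cases $M_{w^kg}=w^kM_g$ by (i). Hence $M_\Lambda$ is generated by the finite-dimensional subspace $M_{[w^{-1},w]}$.

If $g \notin \Lambda$, then (i) gives $w^kM_g=M_{w^kg}$ for all $k \in \Z$. Since $\langle w\rangle$ acts freely on $\Phi \setminus \Lambda$, the complementary subspace $M_{\Phi \setminus \Lambda}$ is a free $R$-submodule.
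\end{proof}

\subsection{Adding long relations}

The next result states that one can impose relations on $M_\Lambda$ with no side effect, provided that they avoid a fixed finite-dimensional subspace.

\begin{prop}\label{cancelProp}
Set $T:=M_{\Lambda \setminus \Lambda^\circ}$, which is finite-dimensional. Let $K$ be an $R$-submodule of $M_\Lambda$ such that $K \cap T=\{0\}$. Then:
\begin{enumerate}[(a)]
\item If $(k_L)_{L \in \calL}$ is a finitely supported family in $K$ such that $\sum_L \gamma_Lk_L \in M_\Lambda$, then $k_L=0$ for all $L$.
\item The $R$-module $M/(M_\Lambda+AK)$ is projective.
\end{enumerate}
\end{prop}

\begin{proof}
Let $K^{(\calL)}$ be the space of finitely supported families $k=(k_L)_{L \in \calL}$ in $K$. We make it an $R$-module by setting $(tk)_{wL}:=k_L$. Since $\gamma_{wL}=w\gamma_L$, the map
$$\beta : K^{(\calL)} \longrightarrow M/M_\Lambda, \qquad k \longmapsto \sum_{L \in \calL} \gamma_Lk_L+M_\Lambda$$
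is $R$-linear. As $AK=K+\sum_L \gamma_LK$, its cokernel is $M/(M_\Lambda+AK)$. We shall prove that $\beta$ has an $R$-linear left inverse. This will yield (a), and also (b) because the cokernel will then be isomorphic to a direct summand of the free module $M/M_\Lambda$.

We have $K \cap M_{\Phi \setminus \Lambda^\circ}=K \cap T=\{0\}$. Hence there is a $D$-linear map $\rho : M \to K$ that is the identity on $K$ and vanishes on $M_{\Phi \setminus \Lambda^\circ}$. For $L \in \calL$, define
$$\rho_L : M \longrightarrow K, \qquad m \longmapsto \rho(\gamma_L^{-1}m).$$
We claim that
\begin{equation}\label{vanishEq}
\forall g \in \Phi \setminus L^\circ, \quad \rho_L(M_g)=\{0\}.
\end{equation}
Indeed, by \eqref{supportEq} we have $\gamma_L^{-1}M_g \subset M_P$, where $P:=\gamma_L^{-1}\bigl(\{g\} \cup [1,\gamma_L]\bigr)$. If $g \notin L^\circ$, then $P$ is disjoint from $\Lambda^\circ$ by Lemma \ref{farLemma}(a).

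Every vertex lies on finitely many lines, so \eqref{vanishEq} shows that the family $(\rho_L(m))_L$ is finitely supported for each $m \in M$. As $L^\circ \cap \Lambda=\emptyset$, it also shows that each $\rho_L$ vanishes on $M_\Lambda$. Finally, $\rho_{wL}(wm)=\rho_L(m)$. We thus obtain an $R$-linear map
$$\psi : M/M_\Lambda \longrightarrow K^{(\calL)}, \qquad m+M_\Lambda \longmapsto (\rho_L(m))_{L \in \calL}.$$

Let $x \in K$ and $L' \in \calL$. Then $\rho_{L'}(\gamma_{L'}x)=x$, and $\gamma_{L'}x \in M_{L' \cup [1,\gamma_{L'}]}$ by \eqref{supportEq}. By \eqref{vanishEq} and Lemma \ref{farLemma}(b), we deduce that $\rho_L(\gamma_{L'}x)=0$ whenever $L \neq L'$ and $\hgt(L) \geq \hgt(L')$. In other words, $\psi\beta-\id$ maps the summand indexed by $L'$ into the sum of the summands with smaller height. Heights are non-negative integers, so $\psi\beta-\id$ is locally nilpotent. Hence $\psi\beta$ is an automorphism of the $R$-module $K^{(\calL)}$, and $(\psi\beta)^{-1}\psi$ is a left inverse of $\beta$.
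\end{proof}

\section{Modules with long chains}\label{chainSection}

\subsection{Main result}

\begin{prop}\label{longProp}
Every $R$-module that has countable dimension and long chains has the extension property.
\end{prop}

Throughout the section, we fix an $R$-module $V$, a submodule $B$ and a solution on $B$. We assume that $Q:=V/B$ has countable dimension and long chains.

\begin{Def}
An \textbf{approximation} is a triple $(U,M,j)$ in which:
\begin{enumerate}[(i)]
\item $U$ is an $R$-submodule of $V$ that includes $B$, and $U/B$ is finitely generated;
\item $M$ is an $A$-module, and $j : U \to M$ is an injective $R$-linear map whose restriction to $B$ is $A$-linear;
\item the $A$-module $M/j(B)$ is finitely presented;
\item the $R$-module $M/j(U)$ is projective.
\end{enumerate}
A \textbf{refinement} of $(U,M,j)$ is an approximation $(U',M',j')$ such that $U \subset U'$, together with an $A$-linear map $f : M \to M'$ such that $f \circ j=j'_{|U}$.
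\end{Def}

The map $f$ need not be injective. Note that $(B,B,\id_B)$ is an approximation.

\subsection{Two refinement lemmas}

\begin{lemma}\label{enlargeLemma}
Let $(U,M,j)$ be an approximation, and $v \in V$. Then there is a refinement in which $v \in U'$.
\end{lemma}

\begin{proof}
Set $U':=U+Rv$. Since $A$ is a free right $R$-module, the map $A \otimes_R U \to A \otimes_R U'$ is injective. Let $M'$ be the pushout of that map and of the map $A \otimes_R U \to M$ induced by $j$. We obtain an exact sequence of $A$-modules
$$0 \longrightarrow M \overset{f}{\longrightarrow} M' \longrightarrow A \otimes_R (U'/U) \longrightarrow 0.$$
For $x \in U'$, define $j'(x)$ as the class of $1 \otimes x$ in $M'$. Then $j'$ is $R$-linear and extends $f \circ j$. The map that it induces from $U'/U$ to $A \otimes_R (U'/U)$ is $x \mapsto 1 \otimes x$. This map is injective, with cokernel
$$C=\bigoplus_{L \in \calL} \gamma_L \otimes (U'/U).$$
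The $R$-module $C$ is free, because $\langle w\rangle$ permutes these summands freely. By the snake lemma, $j'$ is injective and there is an exact sequence
$$0 \longrightarrow M/j(U) \longrightarrow M'/j'(U') \longrightarrow C \longrightarrow 0.$$
Hence $M'/j'(U')$ is projective.

Finally, the cyclic $R$-module $U'/U$ is finitely presented. Thus $M'/j'(B)$ is an extension of the two finitely presented $A$-modules $M/j(B)$ and $A \otimes_R (U'/U)$, and so it is finitely presented.
\end{proof}

\begin{lemma}\label{absorbLemma}
Let $(U,M,j)$ be an approximation, and $m \in M$. Then there is a refinement in which $f(m) \in j'(U')$.
\end{lemma}

\begin{proof}
We identify $U$ with $j(U)$, and we use bars for classes modulo $B$, both in $M$ and in $V$. Apply Lemma \ref{coordLemma} to $\overline{M}$ and to a finite set consisting of $\overline{m}$ and of generators of the $R$-module $\overline{U}$. Denote by $N$ the inverse image of $\overline{M}_\Lambda$ in $M$. By Lemma \ref{axisLemma}, this is an $R$-submodule that contains $m$ and includes $U$, and $N/U$ is finitely generated. Being a submodule of the projective module $M/U$, the module $N/U$ is free. Therefore,
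$$N=U \oplus Re_1 \oplus \cdots \oplus Re_s$$
for some $R$-linearly independent vectors $e_1,\dots,e_s$.

Let $T \subset \overline{M}_\Lambda$ be the finite-dimensional subspace from Proposition \ref{cancelProp}. There are a finite-dimensional subspace $T_0 \subset \overline{U}$ and an integer $d \geq 0$ such that $T$ is included in the sum of $T_0$ and of the span of the vectors $t^k\overline{e_i}$, for $|k| \leq d$ and $1 \leq i \leq s$. Applying Lemma \ref{genericLemma} $s$ times, we find $z_1,\dots,z_s \in V$ such that the vectors $t^k\overline{z_i}$, for $|k| \leq d$ and $1 \leq i \leq s$, are linearly independent modulo $T_0$ in $Q$.

Let $\theta : N \to V$ be the $R$-linear map that is the identity on $U$ and takes each $e_i$ to $z_i$. By the choice of the $z_i$, the induced map $\overline{\theta} : \overline{M}_\Lambda \to Q$ is injective on $T$. Set $K:=\Ker \theta$. Since $\theta$ is the identity on $B$, reduction modulo $B$ maps $K$ bijectively onto $\overline{K}=\Ker \overline{\theta}$. As $\overline{K} \cap T=\{0\}$, Proposition \ref{cancelProp} applies to $\overline{K}$.

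Let us check that
\begin{equation}\label{NAKEq}
N \cap AK=K.
\end{equation}
Write an element $x \in N \cap AK$ as $x=k+\sum_L \gamma_Lk_L$, where $k$ and all the $k_L$ belong to $K$. Then $\sum_L \gamma_L\overline{k_L} \in \overline{M}_\Lambda$. By Proposition \ref{cancelProp}(a), every $\overline{k_L}$ is zero. Hence every $k_L$ is zero, and $x \in K$. The converse inclusion is obvious.

Now, set $U':=\theta(N)$ and $M':=M/AK$, and let $f : M \to M'$ be the canonical projection. By \eqref{NAKEq}, the maps $\theta$ and $f_{|N}$ have the same kernel. Thus there is an injective $R$-linear map $j' : U' \to M'$ such that $j' \circ \theta=f_{|N}$. It extends $f \circ j$, and $f(m) \in j'(U')$.

Conditions (i) and (ii) are clear for $(U',M',j')$. Since $R$ is Noetherian, the submodule $\overline{K}$ of $\overline{M}_\Lambda$ is finitely generated, and so $M'/j'(B) \simeq \overline{M}/A\overline{K}$ is a finitely presented $A$-module. Lastly,
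$$M'/j'(U') \simeq \overline{M}/\bigl(\overline{M}_\Lambda+A\overline{K}\bigr)$$
is projective over $R$ by Proposition \ref{cancelProp}(b).
\end{proof}

\subsection{Proof of Proposition \ref{longProp}}

Let $(v_k)_{k \in \N}$ span $V$ modulo $B$. Fix a surjection $k \mapsto (p_k,q_k)$ from $\N$ to $\N^2$ such that $p_k \leq k$ for all $k$. Starting from $(B,B,\id_B)$, we construct a sequence of approximations $(U_k,M^{(k)},j_k)$, each of which refines the previous one.

Assume that the first $k+1$ terms are constructed. The module $M^{(k)}/j_k(B)$ is finitely generated over $A$, so it has countable dimension. We choose a sequence $(m_{k,i})_{i \in \N}$ that spans $M^{(k)}$ modulo $j_k(B)$. Applying Lemma \ref{enlargeLemma} and then Lemma \ref{absorbLemma}, we find a refinement such that $v_k \in U_{k+1}$ and such that the image of $m_{p_k,q_k}$ in $M^{(k+1)}$ belongs to $j_{k+1}(U_{k+1})$.

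Let $M^{(\infty)}$ be the direct limit of the $A$-modules $M^{(k)}$. As $V=\bigcup_k U_k$, the maps $j_k$ induce an $R$-linear map $j : V \to M^{(\infty)}$, whose restriction to $B$ is $A$-linear. It is injective because every $j_k$ is injective. It is surjective because its range includes the image of $j_k(B)$ and contains the image of $m_{k,i}$, for all $k$ and $i$. Through $j$, the $A$-module structure of $M^{(\infty)}$ gives a solution on $V$ that extends the given one on $B$. \qed

\section{Proofs of the main results}\label{proofSection}

\subsection{Proof of Theorem \ref{extTheo}}\label{extproofSection}

Let $Q$ be an infinite-dimensional $R$-module. We must prove that it has the extension property. If $Q$ has countable dimension, this follows from Lemma \ref{dichotomyLemma} and Propositions \ref{wideProp} and \ref{longProp}.

Assume now that $\lambda:=\dim Q$ is uncountable, and take a basis $(e_\alpha)_{\alpha<\lambda}$ of $Q$. We define a chain $(Q_\alpha)_{\alpha \leq \lambda}$ of submodules, starting from $Q_0=\{0\}$ and taking unions at limit ordinals. At successor ordinals, we let $Q_{\alpha+1}$ be generated by $Q_\alpha$, by $e_\alpha$, and by an infinite sequence of vectors that are linearly independent modulo $Q_\alpha$. Such a sequence exists since, by induction, $\dim Q_\alpha \leq \max(|\alpha|,\aleph_0)<\lambda$. Then $Q_\lambda=Q$, and every $Q_{\alpha+1}/Q_\alpha$ has dimension $\aleph_0$. We conclude by Remark \ref{chainRem}. \qed

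\subsection{Proof of Theorem \ref{mainTheo}}

If $w$ is not a proper power, we apply Theorem \ref{extTheo} with $B=\{0\}$.

Conversely, let $m \geq 2$. It suffices to find an element of $\GL(V)$ that is not an $m$-th power. As $V$ is infinite-dimensional, we can identify it with $D[t,t^{-1}] \oplus V'$ for some vector space $V'$. Let $u$ be the multiplication by $t$ on the first summand and the identity on the second one.

Assume that $u=a^m$ with $a \in \GL(V)$. Then $a$ commutes with $u$, so it maps $V'=\Ker(u-\id_V)$ onto itself and induces an automorphism of the left module $D[t,t^{-1}]$. That automorphism is the right multiplication by a unit $ct^k$, where $c \in D \setminus \{0\}$ and $k \in \Z$. Hence $c^mt^{km}=t$, which is absurd. \qed

\subsection{Proof of Corollary \ref{widthCor}}

Point (a) holds because $v$ is surjective on $\GL(V)$. By (a), there are positive integers $m_1$ and $m_2$ such that the values of $w_i$ are the $m_i$-th powers. The word $x_1^{m_1}x_2^{m_2}$ is not a proper power, so it is surjective on $\GL(V)$. This gives (b). \qed

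\section{Values of proper powers}

\subsection{Main result}

In this section, $D$ is a field $\F$. We denote by $\Irr(\F)$ the set of monic irreducible polynomials in $\F[t]$, and by $\omega_1$ the first uncountable ordinal.

Let $u$ be a locally finite automorphism of a countable-dimensional space $V$, and let $p \in \Irr(\F)$. Define $V_0:=V$, $V_{\alpha+1}:=p(u)(V_\alpha)$, and $V_\alpha:=\bigcap_{\beta<\alpha}V_\beta$ for limit ordinals $\alpha$. Let $V_\infty$ be the final term of this chain. The \textbf{Kaplansky invariant} $\kappa_\alpha(u,p)$ is the dimension, over $\F[t]/(p)$, of the kernel of the surjection $V_\alpha/V_{\alpha+1} \to V_{\alpha+1}/V_{\alpha+2}$ induced by $p(u)$. Likewise, $\kappa_\infty(u,p)$ is the dimension of $V_\infty \cap \Ker p(u)$. These invariants are additive for direct sums. We say that $u$ is \textbf{$p$-primary} when $p(u)$ is locally nilpotent.

A family $(\mu_\alpha)_{\alpha \in \omega_1 \cup \{\infty\}}$ of countable cardinals is \textbf{admissible} when its support is countable and, whenever $\mu_{\alpha+k}=0$ for all $k \in \N$, we have $\mu_\beta=0$ for all ordinals $\beta \in \omega_1$ with $\beta \geq \alpha$. We use two classical theorems (see \cite{Fuchs,Kaplansky} and \cite[Section 2]{dSPtwo}):
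\begin{itemize}
\item (Ulm--Mackey--Kaplansky) Two locally finite automorphisms of countable-dimensional spaces are similar if and only if they have the same Kaplansky invariants.
\item (Zippin) For $p \neq t$, the families $(\kappa_\alpha(u,p))_\alpha$ that arise from $p$-primary automorphisms $u$ of countable-dimensional spaces are exactly the admissible ones.
\end{itemize}

Fix $m \geq 1$. Each $q \in \Irr(\F) \setminus \{t\}$ divides $p(t^m)$ for exactly one $p \in \Irr(\F) \setminus \{t\}$, namely the minimal polynomial of $t^m$ in $\F[t]/(q)$. We denote by $e_q$ the multiplicity of $q$ in $p(t^m)$, and we set $f_q:=\deg q/\deg p$, a positive integer.

\begin{theo}\label{powerTheo}
Let $w=v^m$, where $v$ is not a proper power. Let $V$ be a vector space with dimension $\aleph_0$ over $\F$, and $u \in \GL(V)$ be locally finite. The following conditions are equivalent:
\begin{enumerate}[(i)]
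\item $u$ is a value of $w$ in $\GL(V)$.
\item For every $p \in \Irr(\F) \setminus \{t\}$, there are admissible families $\mu^q$, indexed by the monic irreducible divisors $q$ of $p(t^m)$, such that
$$\kappa_{\delta+k}(u,p)=\sum_q f_q \sum_{0 \leq i,j<e_q} \mu^q_{\delta+e_qk+i+j}
\quad \text{and} \quad \kappa_\infty(u,p)=\sum_q e_qf_q\,\mu^q_\infty$$
for every $k \in \N$ and every $\delta \in \omega_1$ that is zero or a limit ordinal.
\end{enumerate}
\end{theo}

For instance, over the reals and with $m=2$, condition (ii) means that $\kappa_\alpha(u,t+c)$ is even or infinite for all $c>0$ and all $\alpha \in \omega_1 \cup \{\infty\}$.

\subsection{The invariants of a power}

The count of dimensions below follows \cite[Section 2]{dSPtwo}.

\begin{lemma}\label{powerLemma}
Let $p,q \in \Irr(\F) \setminus \{t\}$ be such that $q$ divides $p(t^m)$, and set $e:=e_q$. Let $a$ be a $q$-primary automorphism of a countable-dimensional space $W$. Then $a^m$ is $p$-primary and, for $\delta$ and $k$ as above,
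$$\kappa_{\delta+k}(a^m,p)=f_q \sum_{0 \leq i,j<e} \kappa_{\delta+ek+i+j}(a,q) \quad \text{and} \quad \kappa_\infty(a^m,p)=ef_q\,\kappa_\infty(a,q).$$
\end{lemma}

\begin{proof}
Write $p(t^m)=q^er$, with $r$ coprime to $q$. Then $p(a^m)=q(a)^e\,r(a)$ is locally nilpotent. By B\'ezout's theorem, $r(a)$ induces an automorphism of every subspace that is stable under $a$. Let $(W_\alpha)$ be the chain attached to $(a,q)$. By transfinite induction, the term of index $\delta+k$ in the chain attached to $(a^m,p)$ is $W_{\delta+ek}$. In particular, the final term of that chain is $W_\infty$.

Set $\alpha:=\delta+ek$. The maps from $W_\alpha/W_{\alpha+e}$ to $W_{\alpha+e}/W_{\alpha+2e}$ induced by $p(a^m)$ and by $q(a)^e$ have the same kernel. The second one is the composite of the surjections
$$W_{\alpha+i}/W_{\alpha+i+e} \longrightarrow W_{\alpha+i+1}/W_{\alpha+i+e+1} \qquad (0 \leq i<e)$$
induced by $q(a)$. Filtering by the subspaces $W_\beta$ and using the snake lemma, we find that the kernel of the $i$-th one has dimension $(\deg q)\sum_{j<e}\kappa_{\alpha+i+j}(a,q)$ over $\F$. Summing over $i$ gives the first formula.

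Finally, $q(a)$ maps $W_\infty$ onto itself. Hence $W_\infty \cap \Ker p(a^m)=W_\infty \cap \Ker q(a)^e$ has dimension $e\,(\deg q)\,\kappa_\infty(a,q)$ over $\F$, which gives the second formula.
\end{proof}

\subsection{Proof of Theorem \ref{powerTheo}}

By Corollary \ref{widthCor}, condition (i) means that $u=a^m$ for some $a \in \GL(V)$. Such an $a$ is locally finite, so it is the direct sum of its primary parts. By Lemma \ref{powerLemma}, condition (ii) then holds with $\mu^q_\alpha:=\kappa_\alpha(a,q)$.

Conversely, assume that (ii) holds. Only countably many polynomials $p$ give $u$ a non-zero $p$-primary part. For each of them, and for each monic irreducible divisor $q$ of $p(t^m)$, Zippin's theorem provides a $q$-primary automorphism $a_q$ of a countable-dimensional space whose family of invariants is $\mu^q$. Let $a$ be the direct sum of all these automorphisms. By Lemma \ref{powerLemma}, $a^m$ has the same Kaplansky invariants as $u$. Hence $u$ is similar to $a^m$, and so it is an $m$-th power in $\GL(V)$. \qed

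\end{document}
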